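# An elementary proof of the Forrest–Runde theorem on amenable Fourier algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrest and Runde proved that the Fourier algebra of a locally compact group is amenable if and only if the group has an abelian subgroup of finite index. The existing proofs use Host's idempotent theorem, operator spaces, the structure theory of von Neumann algebras, and the Thoma–Moore theorem on groups of bounded representation degree. We replace all of these by one page of elementary Hilbert space geometry.

## 1. Introduction

We give a new proof of the main theorem of Forrest and Runde [6, Theorem 2.3].

**Theorem.** *Let $G$ be a locally compact group. The Fourier algebra $A(G)$ is amenable if and only if $G$ has an abelian subgroup of finite index.*

### Earlier proofs

Johnson [11] found the first compact groups with non-amenable Fourier algebra. The easy "if" direction of the Theorem is due to Lau, Loy and Willis [12] and, independently, to Forrest. The proof of "only if" in [6] concerns the anti-diagonal $\Gamma=\{(x,x^{-1}):x\in G\}$ and has four stages.

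1. Amenability forces $\Gamma$ into the coset ring of $G\times G$. This uses Leptin's theorem and the description of ideals with bounded approximate identities in [5], which rests on Host's idempotent theorem [7].
2. Hence inversion is piecewise affine, and so induces a completely bounded map on the Fourier algebra of the discrete group $G$ [8].
3. The completely bounded norm of the transpose, von Neumann algebra structure theory and polynomial identities then bound the degrees of the irreducible representations of $G$.
4. The theorem of Thoma [16] and Moore [13] produces the abelian subgroup.

The simplest earlier proof that I know is Runde's [15, §3]. He observes that an approximate diagonal directly makes the indicator function of $\Gamma$ a coefficient of a unitary representation of the discrete group $G\times G$. He then applies Host's theorem. This shortens stage 1 and keeps stages 2–4.

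Later work on amenability constants [1, 2] takes the result as an input. The passage from the anti-diagonal to an abelian subgroup is still described as a "(deep) fact" in the February 2026 version of [2, §2.4].

### What is new

The new contribution is a direct proof of that fact, Proposition 2 below. We keep Runde's opening observation, which we reprove, and nothing else from stages 1–4.

Let $F$ be the subgroup of elements with finite conjugacy class. The Cauchy–Schwarz inequality shows that $F$ has finite index in $G$. The triangle inequality then shows that the centre of $F$ has finite index in $F$. No countability assumption is needed, and neither is the amenability of the group $G$.

Besides the definition of $A(G)$ and basic functional analysis, we quote only two textbook facts. Both are also used in the earlier proofs.

**(A)** (Johnson [10]; often taken as the definition.) A Banach algebra $\mathfrak A$ is amenable if and only if it has an *approximate diagonal*. This is a bounded net $(d_\alpha)$ in the projective tensor product $\mathfrak A\hat\otimes\mathfrak A$ such that
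$$u\cdot d_\alpha-d_\alpha\cdot u\to0\quad\text{and}\quad u\,\Delta(d_\alpha)\to u\qquad(u\in\mathfrak A).$$
Here $u\cdot(v\otimes w)=uv\otimes w$, $(v\otimes w)\cdot u=v\otimes wu$ and $\Delta(v\otimes w)=vw$.

**(B)** (Johnson [9, Theorem 2.5]; used only for "if".) For a locally compact abelian group $H$, the algebra $A(H)\cong L^1(\widehat H)$ is amenable.

Several ideas are borrowed. The anti-diagonal comes from [6]. Splitting the problem at $F$ is familiar from proofs of Thoma's theorem; see [17]. The use of integer values to turn approximate equality into equality is familiar from proofs of the idempotent theorem [3, 7]. Lemma 1 is a form of B. H. Neumann's covering lemma [14], proved here by a folklore argument.

## 2. The anti-diagonal

In this section $G$ is an abstract group with identity $e$. We write $[P]$ for $1$ if the statement $P$ is true and $0$ otherwise. Let
$$F=\{x\in G:\ x\text{ has finitely many conjugates}\}.$$
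This is a normal subgroup of $G$. It consists of the elements whose centralizer has finite index.

**Lemma 1.** *If $D\subseteq G\setminus F$ and $E\subseteq G$ are finite, then $gDg^{-1}\cap E=\varnothing$ for some $g\in G$.*

*Proof.* Suppose not. Let $K\subseteq\ell^2(G)$ be the closed convex hull of the indicator functions of the sets $gDg^{-1}$, $g\in G$. Every $f\in K$ vanishes on $F$ and satisfies $\sum_{y\in E}f(y)\ge1$.

Conjugation preserves $K$ and the norm, so the unique element of $K$ of least norm is constant on conjugacy classes. Being square-summable, it also vanishes off $F$. So it is zero, a contradiction. ∎

**Proposition 2.** *Let $\sigma$ be a unitary representation of $G\times G$ on a Hilbert space $\mathcal H$, and let $\xi,\eta\in\mathcal H$ satisfy*
$$\langle\sigma(a,b)\xi,\eta\rangle=[ab=e]\qquad(a,b\in G).\tag{1}$$
*Then $G$ has an abelian subgroup of finite index.*

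*Proof.* Put $\eta_{a,b}=\sigma(a,b)^*\eta$. The closed linear span of these vectors is $\sigma$-invariant and contains $\eta$. Replacing $\xi$ by its orthogonal projection onto this span therefore preserves (1), and does not increase $\|\xi\|$. So we may assume that
$$\xi\in\overline{\operatorname{span}}\,\{\eta_{a,b}:a,b\in G\}.\tag{2}$$
By (1),
$$\langle\sigma(x,y)\xi,\eta_{a,b}\rangle=[axby=e].\tag{3}$$
For $x\in G$ put $\xi_x=\sigma(x,x^{-1})\xi$. Then $\|\xi_x\|=\|\xi\|$ and $\langle\xi_x,\eta\rangle=1$.

**Step 1: $F$ has index at most $\|\xi\|^2\|\eta\|^2$ in $G$.**

Let $\varphi(x,y)=\langle\sigma(x,y)\xi,\xi\rangle$. By (2), $\varphi$ is a uniform limit of linear combinations of the functions (3). For fixed $x$, each of those functions is nonzero at only one $y$. Hence $\varphi(x,\cdot)\in c_0(G)$ for every $x$.

Let $S\subseteq G$ consist of $n$ elements lying in distinct cosets of $F$, and let $\varepsilon>0$. Choose a finite set $E\subseteq G$ such that $|\varphi(t^{-1}s,y)|\le\varepsilon$ whenever $s,t\in S$ and $y\notin E$. For every $g\in G$,
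$$\langle\xi_{gs},\xi_{gt}\rangle=\varphi\big((gt)^{-1}gs,\ gt(gs)^{-1}\big)=\varphi\big(t^{-1}s,\ g\,ts^{-1}g^{-1}\big).$$
For distinct $s,t\in S$ we have $ts^{-1}\notin F$. By Lemma 1, a single $g$ conjugates all these elements $ts^{-1}$ out of $E$. For this $g$ we have $|\langle\xi_{gs},\xi_{gt}\rangle|\le\varepsilon$ whenever $s\ne t$. By Cauchy–Schwarz,
$$n^2=\Big|\Big\langle\sum_{s\in S}\xi_{gs},\eta\Big\rangle\Big|^2\le\big(n\|\xi\|^2+n^2\varepsilon\big)\|\eta\|^2.$$
Letting $\varepsilon\to0$ gives $n\le\|\xi\|^2\|\eta\|^2$.

**Step 2: the centre of $F$ has finite index in $F$.**

Hypothesis (1) passes to $F$ by restricting $\sigma$ to $F\times F$. So we may assume that $G=F$ and, after projecting $\xi$ again, that (2) holds. Choose a finite sum $\zeta=\sum_i c_i\eta_{a_i,b_i}$ with
$$\|\xi-\zeta\|<\frac1{2\|\eta\|}.$$
The elements that commute with every $b_i$ form a subgroup $H$, which has finite index because $G=F$.

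Let $x\in H$. By (3),
$$\langle\xi_x,\eta_{a_i,b_i}\rangle=[a_ixb_ix^{-1}=e]=[a_ib_i=e]=\langle\xi,\eta_{a_i,b_i}\rangle,$$
so $\langle\xi_x,\zeta\rangle=\langle\xi,\zeta\rangle$. Since also $\|\xi_x\|=\|\xi\|$, we get $\|\xi_x-\zeta\|=\|\xi-\zeta\|$. The triangle inequality gives $\|\xi-\xi_x\|<1/\|\eta\|$. Using (3) once more, for every $y\in G$,
$$1-[y^{-1}xyx^{-1}=e]=\big|\langle\xi-\xi_x,\eta_{y^{-1},y}\rangle\big|<1.$$
Thus $xy=yx$, and $H$ is central.

By the two steps, the centre of $F$ is an abelian subgroup of finite index in the original group. ∎

## 3. Proof of the Theorem

Now let $G$ be locally compact, with left regular representation $\lambda$ on $L^2(G)$. Recall [4] that $A(G)$ is the Banach algebra, under pointwise operations, of the functions
$$u(x)=\sum_{k=1}^\infty\langle\lambda(x)f_k,g_k\rangle,\qquad f_k,g_k\in L^2(G),\quad\sum_k\|f_k\|\|g_k\|<\infty.$$
The norm of $u$ is the infimum of the last sum over all such expressions.

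Point evaluations are contractive, so each $d\in A(G)\hat\otimes A(G)$ defines a function $d(a,b)$ on $G\times G$. The functions $\langle\lambda(\cdot)1_V,1_{aV}\rangle$, for $a\in G$ and compact neighbourhoods $V$ of $e$, separate points and have no common zero.

### "Only if"

We produce $\sigma,\xi,\eta$ satisfying (1). This is Runde's observation [15, Lemma 3.1], written out in full.

Let $(d_\alpha)$ be an approximate diagonal for $A(G)$, with $\|d_\alpha\|<C$ for all $\alpha$. Evaluating the two conditions in (A) at points gives
$$(u(a)-u(b))\,d_\alpha(a,b)\to0\quad\text{and}\quad u(a)\,d_\alpha(a,a)\to u(a)$$
for all $u\in A(G)$. Hence $d_\alpha(a,b)\to[a=b]$, that is,
$$d_\alpha(a,b^{-1})\to[ab=e]\qquad(a,b\in G).\tag{4}$$

Fix $\alpha$. By the definitions of the norms, we can write
$$d_\alpha(a,b)=\sum_k\langle\lambda(a)f_k,g_k\rangle\langle\lambda(b)p_k,q_k\rangle,\qquad\sum_k\|f_k\|\|g_k\|\|p_k\|\|q_k\|<C.$$
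After rescaling, we may assume that $\|f_k\|=\|g_k\|$ and $\|p_k\|=\|q_k\|$.

Let $\rho(a,b)$ be the direct sum of countably many copies of $\lambda(a)\otimes\lambda(b)$, acting on $\mathcal K=\bigoplus_k L^2(G)\otimes L^2(G)$. Put
$$v_\alpha=(f_k\otimes\overline{q_k})_k,\qquad w_\alpha=(g_k\otimes\overline{p_k})_k.$$
These vectors have norm less than $\sqrt C$. Since $\langle\lambda(b^{-1})p,q\rangle=\langle\lambda(b)\overline q,\overline p\rangle$, we have
$$d_\alpha(a,b^{-1})=\langle\rho(a,b)v_\alpha,w_\alpha\rangle.\tag{5}$$

To pass to the limit, take an ultrafilter $\mathcal U$ on the index set that contains all its tails. Give the space of bounded families in $\mathcal K$ the semi-inner product
$$\langle(z_\alpha),(z'_\alpha)\rangle=\lim_{\mathcal U}\langle z_\alpha,z'_\alpha\rangle.$$
Factor out the null vectors and complete, to obtain a Hilbert space $\mathcal H$. The coordinatewise action of $\rho$ induces a unitary representation $\sigma$ of the abstract group $G\times G$ on $\mathcal H$.

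By (4) and (5), the classes $\xi$ of $(v_\alpha)$ and $\eta$ of $(w_\alpha)$ satisfy (1). Proposition 2, which requires no continuity, gives an abelian subgroup of finite index. ∎

### "If"

We include the standard argument. Let $H$ be an abelian subgroup of finite index. Passing to its closure, we may assume that $H$ is closed, and hence open.

Since $L^2(H)\subseteq L^2(G)$, extension by zero maps $A(H)$ contractively into $A(G)$. Decomposing $L^2(G)$ over the right cosets of $H$ shows that $\lambda|_H$ is a finite direct sum of copies of the regular representation of $H$. So restriction maps $A(G)$ contractively into $A(H)$. Left translations are isometric automorphisms of $A(G)$.

It follows that, if $t_1,\dots,t_m$ represent the left cosets of $H$, then
$$u\longmapsto\big(u(t_j\,\cdot)|_H\big)_{j=1}^m$$
is an isomorphism of Banach algebras from $A(G)$ onto $A(H)^m$. By (A) and (B), $A(H)$ has an approximate diagonal. The sum of $m$ copies of it, one in each summand, is an approximate diagonal for $A(H)^m$. So $A(G)$ is amenable. ∎

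## 4. Remarks

1. The proof gives $\|\xi\|\|\eta\|\le C$. Step 1 therefore yields the explicit bound $|G:F|\le \mathrm{AM}(A(G))^2$. Here the amenability constant $\mathrm{AM}(A(G))$ is the infimum of the bounds of approximate diagonals.

2. Forrest and Runde remark that a more elementary proof should exist for their Proposition 2.2: if $\Gamma$ lies in the coset ring of $G\times G$, then $G$ has an abelian subgroup of finite index. Proposition 2 supplies one. The indicator function of a coset is a coefficient of a quasi-regular representation, and the coefficients of unitary representations form an algebra. So membership of $\Gamma$ in the coset ring implies (1).

3. In [6, Corollary 2.4], the characterization of amenable Fourier–Stieltjes algebras is deduced from the Theorem. That deduction applies unchanged.
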